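\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Exact critical point for domain percolation\\ in a quenched ferromagnetic spinor condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations indicate that the easy-axis domains of a quenched spin-1 condensate undergo a percolation transition at an occupation near one half. We prove that there is a sharp transition and locate it exactly at zero magnetization. The proof is for the full nonlinear Gross-Pitaevskii equation on a grid, seeded with independent bounded noise. It holds at every time, for all interaction strengths and quadratic Zeeman energies. For each magnetization there is a single critical level of the spin density, and away from it the spanning and wrapping probabilities converge exponentially to 0 or 1. At zero magnetization the critical level is zero and the critical area fraction is exactly $1/2$. For weak noise, and times before the domains saturate, the threshold in the magnetization variable is also exactly $p_c=1/2$. These results follow from a theorem on planar random fields that needs neither Gaussian statistics nor positive correlations. We do not determine the critical exponents.
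\end{abstract}

\tableofcontents

\section{Introduction}

A ferromagnetic spinor condensate that is quenched into its ordered phase breaks up into magnetic domains, which can be imaged directly \cite{KU,Sadler,Huh}. In the easy-axis (EA) phase the domains are labelled by the sign of the spin density $F_z$. In two dimensions they form a random two-colour pattern, and we can ask when one colour connects across the system.

Shitara, Bir and Blakie \cite{SBB} studied this question by simulating the spin-1 Gross-Pitaevskii equation (GPE). They counted a point as occupied if $F_z$ exceeded a fraction $\epsilon=0.1$ of the mean density, and varied an occupation parameter $p$ set by the magnetization. Finite-size scaling gave a correlation length exponent $\nu=1.34\pm0.04$ and a threshold $p_c=0.512\pm0.002$. The threshold drifted with time and with the quadratic Zeeman energy. In terms of the occupied area fraction $p'$ it stayed near $0.49$. Earlier, Takeuchi \textit{et al.}~\cite{TMD} had found $p_c=0.497(2)$ for a binary condensate (see also \cite{BB}). The evidence for these transitions is numerical, and the expectation of a threshold at one half rests on the heuristic symmetry argument of Zallen and Scher \cite{ZS}.

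Symmetry alone is not enough. It allows a range of $\epsilon$ in which both colours percolate, or in which neither does. For independent percolation this is excluded by the Harris-Kesten theorem \cite{Kesten}, and most extensions to dependent models assume positive association, i.e.~the FKG inequality (e.g.~see \cite{KST,Baldasso}). Muirhead, Rivera and Vanneuville \cite{MRV} removed that assumption for smooth symmetric Gaussian fields, and theirs is the closest earlier result. Also without FKG, sharpness is known for a large class of Gaussian fields \cite{Muirhead}, and non-coexistence has been proved in a half-plane \cite{KK}.

These results do not settle the condensate problem. Once domains have formed, $F_z$ is bimodal and far from Gaussian. It is not positively associated either: conservation of magnetization holds the integral of its correlation function at the small initial value while its variance grows, so some correlations must be negative.

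Here we prove a sharp transition, with an exact self-dual point, for planar fields with square symmetry that depend on independent noise in a Lipschitz and summable way. We show that the GPE produces such a field at every time. The proof builds on several earlier ideas. Talagrand's inequality was applied to crossing levels in \cite{Rivera,MRV}, and \cite{MRV} replaced FKG by a small change of level and a union bound. Averaging over translations to make influences small comes from first-passage percolation \cite{BKS}. The observation that a path cannot be crooked on all scales is due to Bollob\'as and Riordan \cite{BR}. Our new steps are a zero-one law for arbitrary families of paths (Lemma~\ref{L:slide}) and a deterministic form of the crookedness argument (Lemma~\ref{L:crooked}), which together give crossings of long rectangles.

The paper is organized as follows. In Sec.~\ref{S:form} we define the model and bound its sensitivity to the noise. In Sec.~\ref{S:res} we state and prove the main result, Theorem~\ref{T:main}. We then treat the threshold in the magnetization (Theorem~\ref{T:early}), the quadratic Zeeman energy and the choice of $\epsilon$. We conclude in Sec.~\ref{S:concl} with what remains open.

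\section{Formalism and quench}\label{S:form}

\subsection{Evolution equation}

We consider a uniform quasi-two-dimensional spin-1 condensate of density $n_0$, on a square grid of any spacing $\Delta x$. We set $\hbar=\Delta x=1$ and measure the spinor $\psi_x\in\mathbb{C}^3$ in units of $\sqrt{n_0}$. The GPE is
\begin{equation}\label{E:GPE}
i\partial_t\psi_x=\sum_{y\in\Z^2}J(x-y)\psi_y+\left(qf_z^2+c_n|\psi_x|^2+c_s\mathbf{F}(x)\cdot\mathbf{f}\right)\psi_x .
\end{equation}
Here $\mathbf{f}$ are the spin-1 matrices, $\mathbf{F}(x)=\psi_x^\dagger\mathbf{f}\psi_x$, and $q$ is the quadratic Zeeman energy. The interaction energies are $c_n=g_nn_0>0$ and $c_s=g_sn_0<0$, and the spin time is $t_s=1/(2|c_s|)$.

The kernel $J$ is real and has the symmetries of the square. Its Fourier transform is the kinetic energy $E(k)\ge0$, with $E(0)=0$. We assume that
\begin{equation}\label{E:J}
\|J\|\equiv\sum_x|J(x)|\mu(x)<\infty,\qquad \mu(x)=(1+|x_1|)^{3/4}(1+|x_2|)^{3/4}.
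\end{equation}
This covers the usual finite differences. It also covers the Fourier spectral choice $E=k^2/2M$ on $[-\pi,\pi]^2$, for which $J$ vanishes off the axes and equals $(-1)^j/(Mj^2)$ at distance $j\ne0$ along them. A periodic $L\times L$ system is described by (\ref{E:GPE}) with periodic initial data. Distances on the grid are measured in the maximum norm.

\subsection{Initial state and noise}

We add noise to the initial state proposed in \cite{SBB}:
\begin{equation}\label{E:init}
\psi_x(0)=\chi(\varphi)+\zeta_x,\qquad
\chi(\varphi)=\tfrac{1}{\sqrt2}\left(\cos\varphi+\sin\varphi,\;0,\;\sin\varphi-\cos\varphi\right)^T,
\end{equation}
with $|\varphi|\le\pi/4$. The six real components of $\zeta_x$, at all points $x$, are independent and identically distributed. Their probability density is even, is supported on $[-\sigma,\sigma]$, and is bounded below there by a positive constant. We can therefore write each component as $Q(\omega_{x,\alpha})$, where $Q$ is Lipschitz and the $\omega_{x,\alpha}$, $\alpha=1,\dots,6$, are independent and uniform on $[0,1]$.

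The main example is white vacuum noise, i.e.~a Gaussian of variance $1/(4n_0)$, cut off at any finite number of standard deviations. On a $10^3\times10^3$ grid, a cutoff at ten standard deviations changes the probability of any event by less than $10^{-16}$. Our proofs do need a cutoff, but its value is arbitrary.

\subsection{Sensitivity to the noise}

The main theorem uses only the symmetries of the GPE and the following bound.

\begin{lemma}\label{L:dyn}
For bounded initial data, (\ref{E:GPE}) has a unique solution that is bounded on bounded time intervals. Given $t$ and a bound on the data, there is a kernel $\kappa_t\ge0$ with $\sum_x\kappa_t(x)\mu(x)<\infty$ such that any two solutions satisfy
\begin{equation}\label{E:lip}
|F_z(x,t)-F_z'(x,t)|\le\sum_y\kappa_t(x-y)\,|\psi_y(0)-\psi'_y(0)|.
\end{equation}
\end{lemma}

\begin{proof}
Picard iteration in $\ell^\infty$ gives a unique local solution. Following \cite{DSS}, we control it with a local mass, $W_x=\sum_y\mu(y-x)^{-2}|\psi_y|^2$. The on-site matrix in (\ref{E:GPE}) is Hermitian and does not contribute to $\partial_t|\psi_y|^2$. Since $\mu(y+z)\le\mu(y)\mu(z)$, the Cauchy-Schwarz inequality gives
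\[
|\partial_tW_x|\le2\sum_z|J(z)|\mu(z)\sum_y\frac{|\psi_y|}{\mu(y-x)}\,\frac{|\psi_{y-z}|}{\mu(y-z-x)}\le2\|J\|W_x .
\]
Hence $|\psi_x(t)|^2\le e^{2\|J\|t}\sup_y|\psi_y(0)|^2\sum_z\mu(z)^{-2}$. The sum converges, so the solution is global.

Up to time $t$ both solutions stay in a ball on which the on-site term has a Lipschitz constant $\Lambda$. Then $D_x=|\psi_x-\psi'_x|$ obeys $D(t)\le D(0)+\int_0^t(|J|*D+\Lambda D)\,dt'$. Iterating,
\[
D(t)\le e^{\Lambda t}\sum_{j\ge0}\frac{t^j}{j!}\,|J|^{*j}*D(0).
\]
The $\mu$-weighted sum of this kernel is at most $e^{(\Lambda+\|J\|)t}$. Finally, $F_z$ is a Lipschitz function of $\psi$ on the ball.
\end{proof}

\section{Results}\label{S:res}

\subsection{Percolating domains and main result}

To define connectivity we add a vertex at the centre of each grid square and join it to the four corners. This gives a triangulation $\mathbb{T}$ of the plane. We put $h_x=F_z(x,t)$ at grid points, and define $h$ at each centre by one of three rules.

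\paragraph{Mean rule:} the average of the four corner values. This treats the two colours equally, and is how saddle points are resolved in \cite{TMD}.

\paragraph{Minimum or maximum rule:} the smallest or largest corner value. These give nearest-neighbour connectivity of the grid, without or with diagonals respectively.

\medskip
A \emph{positive domain} is a connected component of $\{h>\epsilon\}$ in $\mathbb{T}$. We allow any real $\epsilon$. The two occupation parameters of \cite{SBB} are
\begin{equation}
p=\tfrac12(1+\sin2\varphi),\qquad p'=\Prob(h_0>\epsilon),
\end{equation}
where $p$ is fixed by the magnetization of $\chi$ and $p'$ is the mean area fraction of the positive domains. For a periodic system, $P_{\rm span}$ is the probability that a positive path in $[0,L-1]^2$ joins two opposite sides. We take $P_{\rm wrap}$ in the topological sense, as the probability of a positive loop that is not contractible on the torus.

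\begin{theorem}\label{T:main}
Fix the parameters of (\ref{E:GPE}), the noise distribution, a time $t\ge0$ and one of the three rules. There are a Lipschitz function $\epsilon_c(\varphi)$ and a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] In the infinite system there is almost surely exactly one infinite positive domain if $\epsilon<\epsilon_c$, and none if $\epsilon>\epsilon_c$.
\item[(b)] Let $\epsilon\ne\epsilon_c$ and $\xi=\exp[C(1+|\epsilon-\epsilon_c|^{-2})]$. For $L\ge16\xi$, both $P_{\rm span}$ and $P_{\rm wrap}$ are within $6L^2e^{-L/(4\xi)}$ of $1$ if $\epsilon<\epsilon_c$, and of $0$ if $\epsilon>\epsilon_c$.
\item[(c)] For the mean rule $\epsilon_c(-\varphi)=-\epsilon_c(\varphi)$. At zero magnetization
\begin{equation}\label{E:exact}
\epsilon_c=0,\qquad p'_c=\tfrac12 ,
\end{equation}
meaning that as $\epsilon$ is varied there is an infinite positive domain if $p'>\frac12$ and none if $p'<\frac12$.
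\end{enumerate}
\end{theorem}

By (b), the width of the transition in $\epsilon$ is at most of order $(\ln L)^{-1/2}$.

\subsection{Percolation analysis}

We work with a general real field $h_v(\omega)$ on the vertices of $\mathbb{T}$. We call it \emph{admissible} if it has two properties.
\begin{enumerate}
\item[(A1)] Applying a translation, reflection or quarter turn of $\Z^2$ to $\omega$ applies the same map to $h$.
\item[(A2)] There are a kernel $\kappa\ge0$ and a constant $K$ such that, for all $v$,
\[
|h_v(\omega)-h_v(\omega')|\le\sum_{y,\alpha}\kappa(v-y)|\omega_{y,\alpha}-\omega'_{y,\alpha}|,\qquad 6\sum_y\kappa(v-y)\le K.
\]
\end{enumerate}
If $h$ is admissible then so is $-h$. Let $h^{(R)}_v$ be obtained from $h_v$ by setting $\omega_{y,\alpha}=\frac12$ for $|y-v|>R$. This field has finite range and is admissible with the same $K$. For every $\omega$,
\begin{equation}\label{E:tau}
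|h_v-h_v^{(R)}|\le\tau(R)\equiv6\max_{v'}\sum_{|y-v'|>R}\kappa(v'-y),
\end{equation}
and $\tau(R)\to0$ as $R\to\infty$. By Lemma~\ref{L:dyn} the spin density is admissible under each rule. For it, $K$ can be chosen independent of $\varphi$, and $\tau(R)=O(R^{-3/4})$ uniformly in $\varphi$.

We will use planar duality: if the vertices of $\mathbb{T}$ in a rectangle with corners in $\Z^2$ are given two colours, then either the first colour crosses from left to right or the second crosses from bottom to top, and not both.

\subsubsection{A zero-one law for sliding paths}

Talagrand's inequality \cite[Theorem 1.5]{Tal} states that a real function $G$ of finitely many independent fair bits satisfies
\begin{equation}\label{E:Tal}
\mathrm{Var}\,G\le C_0\sum_i\frac{\|D_iG\|_2^2}{1+\ln(\|D_iG\|_2/\|D_iG\|_1)} .
\end{equation}
Here $D_iG$ is the change in $G$ when bit $i$ is flipped, and $C_0\ge1$ is universal. We need the following consequence. If $G$ is a Lipschitz function of finitely many of the $\omega_i$, with $0\le G\le1$ and $\Ex|\partial_iG|\le\eta<1$ for all $i$, then
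\begin{equation}\label{E:Tal2}
\mathrm{Var}\,G\le\frac{4C_0}{\ln(1/\eta)}\sum_i\Ex|\partial_iG| .
\end{equation}
To see this, note that each term of (\ref{E:Tal}) increases with $\|D_iG\|_2$ at fixed $\|D_iG\|_1$, and that $\|D_iG\|_2^2\le\|D_iG\|_1$. The term is therefore at most $2\|D_iG\|_1/\ln(1/\|D_iG\|_1)$. Now take the bits to be the binary digits of the $\omega_i$. Flipping digit $l\ge1$ of $\omega_i$ changes $G$ by at most $2^{1-l}\Ex|\partial_iG|$ in $L^1$, and these bounds sum to $2\Ex|\partial_iG|$. They also hold for the conditional expectation of $G$ given finitely many digits. Letting the number of digits grow gives (\ref{E:Tal2}).

For a finite nonempty family $\cC$ of paths, define its \emph{crossing level}
\[
T_\cC=\max_{\gamma\in\cC}\,\min_{v\in\gamma}h_v .
\]
For a coordinate unit vector $\mathbf{e}$, let $\cC^w=\{\gamma+j\mathbf{e}:\gamma\in\cC,\ j\in\Z,\ |j|\le w\}$. The next lemma says that a family of paths which is not very unlikely becomes very likely once it may slide and the level is lowered slightly. From now on
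\[
0<\delta\le K,\qquad\theta=c_0\delta/K,\qquad c_0=\ln(3/2)/(16C_0).
\]

\begin{lemma}\label{L:slide}
Let $h$ be admissible and of finite range. For every $\cC$, every real $a$ and every integer $w\ge2$,
\[
\min\left\{\Prob(T_\cC\ge a),\ \Prob(T_{\cC^w}\le a-\delta)\right\}\le2w^{-\theta}.
\]
\end{lemma}

\begin{proof}
Let $\cD=\{\gamma+j\mathbf{e}:\gamma\in\cC,\ 0\le j<w\}$ and
\[
X=\frac1w\sum_{j=0}^{w-1}T_{\cD-j\mathbf{e}} .
\]
Each family $\cD-j\mathbf{e}$ contains $\cC$ and is contained in $\cC^w$, so $T_\cC\le X\le T_{\cC^w}$.

Among the vertices of the paths in $\cD-j\mathbf{e}$, let $S_j$ be the lexicographically first at which $h$ equals $T_{\cD-j\mathbf{e}}$. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. So (A2) gives $|\partial_{y,\alpha}X|\le w^{-1}\sum_j\kappa(S_j-y)$ almost everywhere. By (A1), $S_j$ has the law of $S_0-j\mathbf{e}$. Therefore
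\begin{equation}\label{E:grad}
\sum_{y,\alpha}|\partial_{y,\alpha}X|\le K,\qquad
\Ex|\partial_{y,\alpha}X|\le\frac1w\,\Ex\sum_j\kappa(S_0-j\mathbf{e}-y)\le\frac Kw .
\end{equation}

Put $\lambda=8C_0K/\ln w$. For real $b$, let $G$ be $(X-b)/\lambda$ clipped to $[0,1]$. By (\ref{E:grad}), $\Ex|\partial_iG|\le K/(w\lambda)\le w^{-1/2}$ and $\sum_i\Ex|\partial_iG|\le(K/\lambda)\Prob(b<X<b+\lambda)$. Thus (\ref{E:Tal2}) yields
\[
\Prob(X\le b)\,\Prob(X\ge b+\lambda)\le\mathrm{Var}\,G\le\Prob(b<X<b+\lambda).
\]
Let $b_0$ be a median of $X$. For $b\ge b_0$ it follows that $\Prob(X\ge b+\lambda)\le\frac23\Prob(X\ge b)$. For $b+\lambda\le b_0$ it follows that $\Prob(X\le b)\le\frac23\Prob(X\le b+\lambda)$. So each of the events $X\ge b_0+\delta/2$ and $X\le b_0-\delta/2$ has probability at most $(2/3)^{\lfloor\delta/(2\lambda)\rfloor}\le2w^{-\theta}$. Either $a\ge b_0+\delta/2$ or $a-\delta\le b_0-\delta/2$, and the lemma follows.
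\end{proof}

\subsubsection{Narrow and slanted traverses}

We next find a family of paths whose copies can be joined together even after sliding. Fix a positive integer $s$, and call the lines $x_1\in s\Z$ and $x_2\in s\Z$ \emph{coarse}. For $m\ge1$, an \emph{$m$-traverse} is a self-avoiding path that joins two parallel coarse lines a distance $ms$ apart and stays in the closed strip between them. The direction along the strip is \emph{lateral}. An $m$-traverse is \emph{narrow} if its lateral extent is at most $(m-4)s$. It is \emph{slanted} if the lateral coordinates of its ends differ by at least $5s$.

\begin{lemma}\label{L:crooked}
For $j\ge2$, every $6^j$-traverse with fewer than $6^{(j-1)(j-2)/2}$ edges has a subpath that is a narrow or slanted traverse.
\end{lemma}

\begin{proof}
Let $\ell(m)$ be the least number of edges in an $m$-traverse with no such subpath, with $\ell(m)=\infty$ if there is none. Then $\ell\ge1$, and $\ell$ is nondecreasing because a traverse contains traverses of all lower orders.

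Let $\gamma$ be an $m$-traverse with no such subpath, where $m\ge39$. It is not narrow, so it meets two coarse lines perpendicular to its strip and a distance $(m-5)s$ apart. It thus contains an $(m-5)$-traverse $\gamma'$ between those lines.

Also $\gamma$ is not slanted. So the lateral displacements of the parts of $\gamma$ before and after $\gamma'$ have absolute values adding to more than $(m-10)s$. One of these parts has lateral extent greater than $(m-10)s/2$. It contains a traverse of order $\lfloor(m-10)/2\rfloor-1\ge m/3$, which shares no edge with $\gamma'$. Hence
\[
\ell(m)\ge\ell(m-5)+\ell(\lceil m/3\rceil).
\]
For $m=6^{j+1}$ with $j\ge2$, apply this at $m,m-5,m-10,\dots$ while the argument is at least $m/2$. There are at least $m/10$ steps, and each contributes at least $\ell(m/6)$. So $\ell(6^{j+1})\ge6^{j-1}\ell(6^j)$, and the bound follows by induction.
\end{proof}

\subsubsection{Crossing long rectangles}

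\begin{proposition}\label{P:RSW}
There is a universal constant $C_*$ with the following property. Let $h$ be admissible and of finite range, and let $R$ be a power of $6$ with $\ln R\ge C_*(K/\delta)^2$. Suppose that $\{h\ge a\}$ crosses $[0,R]^2$ from left to right with probability at least $\frac12$. Then $\{h>a-\delta\}$ crosses $[0,3R]\times[0,R]$ from left to right with probability at least $1-R^{-\theta/2}$.
\end{proposition}

\begin{proof}
Write $R=6^N$, and set $j=\lceil\sqrt{4N+2}\,\rceil+2$, $n=6^j$ and $s=R/n$. We have $\ln n=O(\sqrt{\ln R})$, $\theta<1$ and $\theta\sqrt{\ln R}\ge c_0\sqrt{C_*}$. For large $C_*$ it follows that $n\le R^{\theta/20}$ and that $R^\theta$ is as large as we wish. In particular $s\ge2$ is an integer and
\begin{equation}\label{E:scales}
2s^{-\theta}<\frac1{4(n+1)^4},\qquad12(n+1)s^{-\theta}\le R^{-\theta/2}.
\end{equation}

A self-avoiding crossing of the square is an $n$-traverse. It has fewer than $6R^2\le6^{(j-1)(j-2)/2}$ edges, so by Lemma~\ref{L:crooked} it contains a narrow or slanted traverse. We sort such traverses in the square into classes by recording the strip and the type. For a narrow traverse we also record the interval $[is,(i+1)s)$ containing its smallest lateral coordinate. For a slanted one we record the two such intervals containing its ends.

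There are at most $2(n+1)^4$ classes, so some class $\cC$ has $\Prob(T_\cC\ge a)\ge1/[4(n+1)^4]$. Apply Lemma~\ref{L:slide} with $w=s$ and with $\mathbf{e}$ lateral, so that sliding preserves the strip. By (\ref{E:scales}), a path of $\cC^s$ lies in $\{h>a-\delta\}$ with probability at least $1-2s^{-\theta}$. By (A1) the same holds for every translated, reflected or rotated copy of $\cC^s$. Let $ms\le R$ be the width of the strip.

\emph{Narrow class.} All paths of $\cC^s$ cross one fixed $ms\times(m-1)s$ rectangle the long way. For $0\le i\le3n$ we require a left-right crossing $U_i$ of $[is,(i+m)s]\times[0,(m-1)s]$, and a bottom-top crossing $V_i$ of the square $[(i+1)s,(i+m)s]\times[0,(m-1)s]$. Each is supplied by a copy of $\cC^s$. The path $V_i$ meets $U_i$ and $U_{i+1}$.

\emph{Slanted class.} There is an integer $d\ge5$ such that copies of $\cC^s$ supply the following traverses of the strip $0\le x_2\le ms$. The path $U_i$ has its lower end within $2s$ of $x_1=is$ and its upper end within $2s$ of $x_1=(i+d)s$. For $V_i$ these two positions are exchanged. We require both for $-2\le i\le3n$. Since $d\ge5$, the lower ends of $U_i$ and $U_{i+1}$ are weakly to the left of that of $V_i$, and their upper ends are weakly to the right of that of $V_i$. These paths cross the same strip, so again $V_i$ meets $U_i$ and $U_{i+1}$.

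In both cases the union of the paths is connected, lies in $0\le x_2\le R$, and reaches from $x_1\le0$ to $x_1\ge3R$. It therefore contains the required crossing. We used at most $6(n+1)$ copies of $\cC^s$, so the union bound and (\ref{E:scales}) complete the proof.
\end{proof}

\subsubsection{The critical level}

We enlarge $C_*$ so that $\ln R\ge C_*(K/\delta)^2$ also implies $4R^{-\theta/2}\le(8e)^{-36}$. A set has an \emph{arm of length $d$ at $v$} if it contains a path from $v$ to a vertex at distance at least $d$.

\begin{proposition}\label{P:sharp}
Every admissible field has a level $\epsilon_c[h]$ with the following property. Let $0<\delta\le K$, and let $R$ be a power of $6$ with $\ln R\ge C_*(K/\delta)^2$ and $\tau(R)\le\delta$. For every $v$ and every $d\ge4R$, each of the sets
\[
\{h\ge\epsilon_c+4\delta\},\qquad\{h\le\epsilon_c-4\delta\}
\]
has an arm of length $d$ at $v$ with probability at most $e^{-\lfloor d/R\rfloor}$. The same bound holds in the periodic system if $4R\le d\le L/4$.
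\end{proposition}

\begin{proof}
Let $a$ be a median of the crossing level of $h^{(R)}$ for left-right crossings of $[0,R]^2$. The hypothesis of Proposition~\ref{P:RSW} holds for $h^{(R)}$ at level $a$. By duality and a quarter turn, it also holds for $-h^{(R)}$ at level $-a$.

For $z\in\Z^2$, the block $Rz+[0,R)^2$ is surrounded by four overlapping $3R\times R$ rectangles inside $Rz+[-R,2R]^2$. Call the block \emph{bad} if one of them is not crossed the long way by $\{h^{(R)}>a-\delta\}$. This has probability at most $4R^{-\theta/2}\le(8e)^{-36}$. It depends only on the noise in $Rz+[-2R,3R]^2$, so blocks whose indices agree modulo $6$ are independent.

Consider an arm of length $d\ge4R$ in $\{h^{(R)}\le a-\delta\}$. For each block it visits, it crosses one of the four surrounding rectangles the short way, so that block is bad. The arm therefore gives a chain of $r=\lfloor d/R\rfloor$ distinct bad blocks, starting from the block of $v$, with consecutive blocks touching. There are at most $8^r$ chains, and each contains at least $r/36$ independent blocks. The arm thus has probability at most $8^r(8e)^{-r}=e^{-r}$. The same argument applies to $\{h^{(R)}\ge a+\delta\}$.

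These arm events depend only on the noise within $d+R+1$ of $v$. If $4R\le d\le L/4$ they therefore have the same probabilities in the periodic system. By (\ref{E:tau}), in both systems the bound passes to $\{h\le a-2\delta\}$ and $\{h\ge a+2\delta\}$.

Define $\epsilon_c$ as the infimum of those $\epsilon$ for which the arm probabilities of $\{h\ge\epsilon\}$ in the infinite system are $o(1/d)$. We have shown that $\epsilon_c\le a+2\delta$. Suppose that some $\epsilon\le a-2\delta$ had this property. Then a large square would with high probability be crossed by neither $\{h\ge\epsilon\}$ nor its complement, contradicting duality. So $|a-\epsilon_c|\le2\delta$, and the proposition follows.
\end{proof}

The last argument also shows that $\epsilon_c$ is the only level for which the sets strictly above and strictly below it, by any margin, all have exponentially small arm probabilities. Hence $\epsilon_c[h]$ depends only on the law of $h$, and for any constant $b$
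\begin{equation}\label{E:props}
\epsilon_c[-h]=-\epsilon_c[h],\qquad h\le h'+b\ \Longrightarrow\ \epsilon_c[h]\le\epsilon_c[h']+b .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Proposition~\ref{P:sharp} to the spin density. By (\ref{E:lip}), $h_v$ is Lipschitz in $\varphi$, uniformly in $v$ and $\omega$. By (\ref{E:props}), so is $\epsilon_c$.

(a) For $\epsilon>\epsilon_c$ the arm bound excludes an infinite domain. Let $\epsilon<\epsilon_c$. By the Borel-Cantelli lemma, almost surely for all large $i$ the set $\{h\le\epsilon\}$ has no arm of length $2^i$ at any vertex of $[-2^{i+1},2^{i+1}]^2$. By duality, every grid rectangle in this box with sides at least $2^i$ has positive crossings in both directions. The long crossings of $[0,2^{i+1}]\times[0,2^i]$ for even $i$ and of $[0,2^i]\times[0,2^{i+1}]$ for odd $i$ join into an infinite domain. There are also positive circuits around $[-2^i,2^i]^2$ for all large $i$. Every infinite domain meets all but finitely many of them, so there is only one.

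(b) Take $\delta=\min\{K,|\epsilon-\epsilon_c|/4\}$. Since $\tau(R)=O(R^{-3/4})$, we can choose $R\le\xi$ if $C$ is large. Consider the set $\{h>\epsilon\}$ if $\epsilon>\epsilon_c$, and $\{h\le\epsilon\}$ if $\epsilon<\epsilon_c$. The torus has $2L^2$ vertices, so with probability at least $1-6L^2e^{-L/(4\xi)}$ this set has no arm of length $L/4$.

For $\epsilon>\epsilon_c$ that excludes spanning and wrapping. For $\epsilon<\epsilon_c$, duality gives a spanning path. In the periodically extended pattern it also gives a positive left-right crossing $\gamma$ of $[0,2L]\times[0,L]$ and a positive bottom-top crossing of $[L,2L]\times[0,L]$. The latter meets both $\gamma$ and $\gamma+(L,0)$. A vertex is thus joined to its own periodic image, which gives a wrapping loop.

(c) The spin rotation $e^{-i\pi f_x}$ maps $(\psi_1,\psi_0,\psi_{-1})$ to $-(\psi_{-1},\psi_0,\psi_1)$. It is a symmetry of (\ref{E:GPE}) and preserves the law of the noise. It sends $\chi(\varphi)$ to $\chi(-\varphi)$ and reverses $F_z$. Under the mean rule, $h$ at $-\varphi$ therefore has the law of $-h$ at $\varphi$. By (\ref{E:props}), $\epsilon_c$ is odd.

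It remains to show that $h_0$ has no atoms. For then $p'=\frac12$ at $\varphi=\epsilon=0$ by symmetry, so that $p'>\frac12$ implies $\epsilon<0$ and $p'<\frac12$ implies $\epsilon>0$.

The vector field in (\ref{E:GPE}) is polynomial, so $h_0$ is real analytic in any finite set of components of $\zeta$. With the other components fixed, the event $\{h_0=b\}$ thus has conditional probability $0$ or $1$. It is therefore independent of every finite set of components, and so has probability $0$ or $1$. By (\ref{E:lip}), $h_0$ is continuous in the product topology, so probability $1$ would force $h_0=b$ for every allowed $\zeta$. But for spatially uniform $\zeta$ the value of $F_z$ is conserved, and it depends on $\zeta$. So the probability is $0$.
\end{proof}

\subsection{Generality of results}

Theorem~\ref{T:main} gives a critical line in the $(p,\epsilon)$ plane, which for the mean rule passes through $(\frac12,0)$ at all times. The simulations of \cite{SBB} cross this line by varying $p$. We now consider that direction, and the dependence on $q$ and $\epsilon$.

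\subsubsection{Early-time threshold in the magnetization}

\begin{theorem}\label{T:early}
Use the mean rule. For each $\Gamma>1/(2t_s)$ there is a constant $C_\Gamma$, independent of $t$ and of the noise distribution, such that if $\eta\equiv C_\Gamma\sigma e^{\Gamma t}<1$ then
\begin{equation}\label{E:line}
|\epsilon_c-(2p-1)|\le\eta\,|2p-1|,\qquad0\le p\le1 .
\end{equation}
In particular, for $\epsilon=0$ the positive domains percolate if $p>\frac12$ and do not if $p<\frac12$.
\end{theorem}

As $\sigma\to0$ this covers any fixed fraction, less than one, of the time $2t_s\ln(1/\sigma)$ in which the fastest possible instability would amplify the noise to order one.

\begin{proof}
Write $\psi_x=\exp[-it(q+c_n+c_s\sin2\varphi\,f_z)](\chi+u_x)$. The prefactor is a symmetry of (\ref{E:GPE}) and leaves $F_z$ unchanged, and $\chi$ is stationary in this frame. Thus
\[
\partial_tu=A_\varphi u+\mathcal{N}_\varphi(u),\qquad u(0)=\zeta .
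\]
Here $A_\varphi$ is a convolution with a summable kernel of real $6\times6$ matrices, and $\mathcal{N}_\varphi$ contains on-site quadratic and cubic terms. Both are smooth in $\varphi$.

The Fourier symbol of $A_\varphi$ has eigenvalues $\pm i\Omega$, where $\Omega$ runs over the Bogoliubov frequencies (cf.~\cite{KU}):
\[
\Omega_0^2=(E-q+c_s)^2-c_s^2\cos^22\varphi,\qquad\Omega_\pm^2=E(E+2\Lambda_\pm).
\]
The $\Lambda_\pm$ are the eigenvalues of $c_n\mathbf{a}\mathbf{a}^T+c_s\mathbf{b}\mathbf{b}^T$, with unit vectors $\mathbf{a}=(\chi_1,\chi_{-1})^T$ and $\mathbf{b}=(\chi_1,-\chi_{-1})^T$. Since $\Lambda_\pm\ge c_s$ and $E\ge0$, every $\Omega^2\ge-c_s^2$. All growth rates are therefore at most $|c_s|=1/(2t_s)$.

Fix $\Gamma'$ with $1/(2t_s)<\Gamma'<\Gamma$. By Wiener's lemma, the spectrum of $A_\varphi$ in the algebra of summable kernels is the set of eigenvalues of its symbol. The spectral radius formula then gives a $t_0>0$ with $\|e^{t_0A_\varphi}\|<e^{\Gamma't_0}$ on $\ell^\infty$. This persists for nearby $\varphi$. By compactness, $\|e^{tA_\varphi}\|\le Ce^{\Gamma't}$ for all $\varphi$ and $t\ge0$.

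In what follows norms are supremum norms, and $C$ may change from line to line. While $\|u\|\le1$, Duhamel's formula gives
\[
\|u(t)\|\le C\sigma e^{\Gamma't}+C\int_0^te^{\Gamma'(t-t')}\|u(t')\|^2\,dt' .
\]
By continuity, $\|u(t)\|\le2C\sigma e^{\Gamma't}$ as long as $\sigma e^{\Gamma't}$ is below a small constant. A large $C_\Gamma$ ensures this. The derivative $u'=\partial_\varphi u$ vanishes at $t=0$ and satisfies
\[
\|u'(t)\|\le C\int_0^te^{\Gamma'(t-t')}\|u(t')\|\left(1+\|u'(t')\|\right)dt' .
\]
Gr\"onwall's inequality, applied to $e^{-\Gamma't}\|u'\|$, gives $\|u'(t)\|\le C\sigma te^{\Gamma't}\le C\sigma e^{\Gamma t}$.

Now $F_z-\sin2\varphi=2\,\mathrm{Re}\,\chi^\dagger f_zu+u^\dagger f_zu$. So for large $C_\Gamma$ we have $|\partial_\varphi(h_v-\sin2\varphi)|\le\eta$ at every vertex and for every realization of the noise. Using (\ref{E:props}) and $\epsilon_c(0)=0$, we obtain $|\epsilon_c-\sin2\varphi|\le\eta|\varphi|\le\eta|\sin2\varphi|$, which is (\ref{E:line}). Since $\eta<1$, $\epsilon_c$ has the sign of $2p-1$. The last statement follows from Theorem~\ref{T:main}(a).
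\end{proof}

\subsubsection{Independence of the quadratic Zeeman energy}

In \cite{SBB} the drift of the threshold with $t$ and $q$ was traced to spin mixing into the middle Zeeman level. Theorem~\ref{T:main} includes spin mixing in full. It can change the shape of the critical line, but it cannot move the point (\ref{E:exact}). If at some time $\epsilon_c$ has only one zero, so that varying $p$ at $\epsilon=0$ meets a single critical point, then that point is $p_c=\frac12$.

The proof of Lemma~\ref{L:dyn} used only that the on-site matrix is Hermitian and polynomial in the field. Theorem~\ref{T:main} therefore also holds for the grid version of the symmetric binary condensate of \cite{TMD}, with noise of the same kind. The density difference replaces $F_z$, and exchange of the species replaces the spin rotation.

\subsubsection{Effect of the density threshold condition}

Let $B$ be a Lipschitz constant of $\epsilon_c(\varphi)$ for the mean rule. By (\ref{E:props}), changing to the minimum rule cannot raise $\epsilon_c$. So under either rule $\epsilon_c\le B|\varphi|\le\frac{\pi}{2}B|p-\frac12|$. For any $\epsilon>0$ there is then no infinite positive domain in the interval
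\[
|p-\tfrac12|<\frac{2\epsilon}{\pi B}.
\]
A positive $\epsilon$ thus displaces the threshold from $\frac12$, and the displacement survives in the infinite system. In the regime of Theorem~\ref{T:early} it is known more precisely: the domains percolate if $2p-1>\epsilon/(1-\eta)$, and do not if $2p-1<\epsilon/(1+\eta)$.

The published data agree with this. In \cite{SBB}, lowering $\epsilon$ from $0.1$ to $0.05$ lowered the finite-size thresholds by $0.006$ to $0.007$. Extrapolating their $p_c=0.512$ linearly to $\epsilon=0$ at this rate gives $0.498$ to $0.500$. This is only a consistency check, and plays no part in the proofs.

\section{Outlook and conclusions}\label{S:concl}

We have proved that the EA domains produced by the nonlinear spin-1 GPE on a grid have a sharp percolation transition at every time after the quench. Spanning, wrapping and the existence of an infinite domain all share one critical line. With a symmetric connectivity rule and zero magnetization, the critical level is zero and the critical area fraction is one half. These values are independent of the time, the interactions, the quadratic Zeeman energy, the grid spacing and the noise cutoff. Proposition~\ref{P:sharp} makes no reference to the GPE, and gives a counterpart of the Gaussian result of \cite{MRV} for every admissible field.

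Several questions remain open. We have not derived $\nu=4/3$: our upper bound on the correlation length is far weaker than a power law, and the evidence for the universality class is still numerical. We have not decided whether an infinite domain exists exactly on the critical line. After the domains saturate, $p=\frac12$ is critical for $\epsilon=0$, but we have not shown that it is the only critical value of $p$. Finally, our constants depend on the time, the grid spacing and the noise cutoff. The continuum equation, unbounded noise, and coarsening times that grow with the system size would each need further estimates.

\end{document}
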